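# Local conserved quantities of electrodynamics à la Hořava

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local conserved quantities of the electrodynamics with magnetic energy $\vec B\cdot f(\nabla^2)\vec B$, for a polynomial $f$ of any degree $z-1\ge 1$. Densities of every differential order, with any smooth dependence on the fields and coordinates, are allowed. Each quantity is shown to be linear plus quadratic. The quadratic ones are in explicit one-to-one correspondence with those of the infrared fixed point of the model. This yields a basis, for arbitrary $z$, whenever the infrared exponent is one or two. In particular, every local conserved quantity of Maxwell theory, including the fifteen conformal charges, survives the addition of the higher spatial derivatives. For larger infrared exponents we find an explicit list containing all the quantities and an exact condition that selects them, but not a basis. We also prove that for $z>1$ no generator of dilatations has a density local in the electric and magnetic fields.

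PACS Nos.: 11.10.-z, 11.30.-j

## 1. Introduction

The anisotropic scalings $t\to b^zt$, $\vec x\to b\vec x$ govern Lifshitz critical points and underlie Hořava's power-counting renormalizable gravity [1]. Gauge theories with $z=2$ were built on the same principle in [2]. Romero, Santiago, González-Gaxiola and Zamora [3] studied the abelian theory for arbitrary $z$. Its vacuum equations are

$$
\nabla\cdot\vec E=\nabla\cdot\vec B=0,\qquad \nabla\times\vec E=-\frac1c\,\partial_t\vec B,\qquad \nabla\times f(\nabla^2)\vec B=\frac{\alpha}{c}\,\partial_t\vec E. \tag{1}
$$

We take $f(x)=\sum_{n=m}^{z}a_nx^{n-1}$, with $a_m,a_z\ne0$, $m\ge1$ and $z\ge2$. The dynamic exponent is then $z$ at short wavelengths and $m$ at long ones. The model that keeps only $a_m$ will be called the infrared fixed point.

Reference [3] gives the energy, momentum and angular momentum of (1). It also associates a constant with scale transformations, but that constant contains a time integral over the history of the field. Much more is known for Maxwell's equations. Lipkin's zilch [4] began an infinite sequence of conservation laws [5,6], and Anco and Pohjanpelto [7] classified all of them. Their solution uses Lorentz covariance and conformal symmetry, which (1) lacks. Outside Maxwell theory there are general results on conserved densities of evolution equations [8–10], Noether currents for Lifshitz scalars [11], and helicity and zilch laws in linear media [12,13]. We know of no classification for any of the models (1).

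Here we determine the local conserved quantities of (1) at all differential orders. Apart from linear quantities, they are quadratic, and conservation reduces to two conditions on their data at a single time. An explicit polynomial multiplier turns the quantities of the infrared fixed point into those of the full model, and every quantity arises in this way. We thus obtain a basis whenever $a_1$ or $a_2$ is nonzero, with all higher coefficients arbitrary. For $m\ge3$ the characterization is exact, but we do not extract a basis from it.

Two published classifications serve as inputs: that of [7], and Eastwood's classification of the symmetries of the Laplacian [14]. The leading-symbol argument of section 3.1 is of a standard kind [8–10]. The approach was also guided by the description of symmetries of linear equations in Fourier space [15], and by the theory of differential operators on singular curves [16].

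Section 2 fixes the notation and solves the model with $z=2$. Section 3 treats a general polynomial $f$ and the scale transformations. Section 4 uses duality to describe the remaining fixed points, and section 5 collects the conclusions.

## 2. The model with $z=2$

We set $c=1$, omit arrows, and write

$$
C=\nabla\times,\qquad s=-\nabla^2,\qquad \theta=x\cdot\nabla,\qquad F(s)=f(-s)/\alpha,\qquad W(s)=sF(s).
$$

On solenoidal fields $C^2=s$. Equations (1) become

$$
\dot E=CFB,\qquad \dot B=-CE,\qquad \operatorname{div}E=\operatorname{div}B=0, \tag{2}
$$

with dispersion relation $\omega^2=W(k^2)$. No sign condition on $F$ is needed.

A *local conserved quantity* is an integral $Q=\int\rho\,d^3x$ such that $d\rho/dt+\operatorname{div}j=0$ on all solutions. Here $\rho$ and $j$ are smooth functions of $t$, $x$ and finitely many derivatives of $E$ and $B$, normalized to vanish for zero field. Two quantities are identified if they agree, at every time, on all compactly supported solenoidal fields. The symbol $\partial_tQ$ refers to explicit time dependence. Quadratic quantities are written as

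$$
Q=\frac12\int\left(E\cdot PE+2E\cdot SB+B\cdot TB\right),\qquad P^T=P,\quad T^T=T, \tag{3}
$$

where $P,S,T$ are matrix differential operators and $X^T$ is the formal adjoint of $X$.

### 2.1. Local forms

From now on operators have real polynomial coefficients, and products are compositions. Note that $C^T=C$ and $\nabla^T=-\operatorname{div}$.

Scalar operators form a free module, on either side, over those with constant coefficients. The exactness of the gradient, curl, divergence sequence therefore carries over to operators. Thus $CX=0$ implies $X=\nabla Y$, and $\operatorname{div}X=0$ implies $X=CY$. The transposed statements hold as well. It follows that

$$
CXC=0\iff X=\nabla a+b\operatorname{div}, \tag{4}
$$

$$
\operatorname{div}X\nabla=0\iff X=CY_1+Y_2C. \tag{5}
$$

For (4), write $CX=\eta\operatorname{div}$. Then $\operatorname{div}\eta=0$, so $\eta=Cb$ and $C(X-b\operatorname{div})=0$.

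For (5), write $X\nabla=C\eta$ and $\eta=Y\nabla+\eta(1)$, where $\eta(1)$ is the result of applying $\eta$ to the function 1. This vector field has zero curl, so it is the gradient of a polynomial $h$. Hence $\eta=(Y-h)\nabla+\nabla\circ h$, and $\big(X-C(Y-h)\big)\nabla=0$.

Compactly supported solenoidal fields are curls of compactly supported fields. So the form $\int u\cdot Xv$ vanishes on them exactly when $CXC=0$. We denote by $\mathcal L$ the space of operators modulo those in (4), and call its elements *local forms*. Multiplication on either side by $C$, or by a nonzero polynomial in $s$, is well defined and injective on $\mathcal L$.

By (4), the integrand of a vanishing form is a total divergence on solenoidal fields. Consequently a quantity (3) has a local flux as soon as $dQ/dt$ vanishes as a form.

Finally,

$$
XC\neq1\quad\text{for every }X\in\mathcal L. \tag{6}
$$

Indeed, every solenoidal field $B$ is locally the curl of a solenoidal field, so $XC=1$ would give $CXB=B$. Then $XB$ would be a vector potential for the monopole $B=x/|x|^3$ on all of $\mathbb R^3\setminus\{0\}$. Its nonzero flux forbids this.

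### 2.2. Conserved quantities

Let $F=s$. Sections 3.1 and 3.2, which do not use this subsection, show that every conserved quantity is a linear one plus one of the form (3). They also show that (3) is determined by its data at $t=0$, subject only to

$$
T=CPC,\qquad CS+S^TC=0\quad\text{in }\mathcal L. \tag{7}
$$

The symmetric operator $P$ is free. The reason is that $\Psi=E+iCB$ obeys the Schrödinger equation $i\dot\Psi=s\Psi$, so that

$$
Q_P=\frac12\int\bar\Psi\cdot P(x+2it\nabla,\nabla)\,\Psi \tag{8}
$$

is conserved. Every quadratic functional of $E$ with polynomial coefficients is thus the electric part of a conserved quantity at $t=0$.

We now solve the condition on $S$. One family of solutions is $S=RC$ with $R^T=-R$. In general, (4) and symmetry give the operator identity

$$
CS+S^TC=\nabla\chi+(\nabla\chi)^T. \tag{9}
$$

Put $\mathcal D=\chi\nabla$. Placing (9) between $\operatorname{div}$ and $\nabla$, we find

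$$
\nabla^2\mathcal D+\mathcal D^T\nabla^2=0,\qquad \mathcal D1=0. \tag{10}
$$

Conversely, a solution of (10) can be written as $\chi\nabla$. Applying (5) to the right side of (9) then produces a solution $S_{\mathcal D}=(Y_1+Y_2^T)/2$.

Call $\mathcal D$ trivial if $\mathcal D=\mathcal R\nabla^2$. We claim that this happens exactly when $S=RC$ in $\mathcal L$.

From (9) we have $CS\nabla=\nabla\mathcal D-\chi^T\nabla^2$. If $S=RC$ in $\mathcal L$, the left side has $\nabla^2$ as a right factor, and hence so does $\nabla\mathcal D$. Comparing leading symbols and lowering the order step by step shows that $\mathcal D$ is trivial.

Suppose instead that $\mathcal D=\mathcal R\nabla^2$. Then $\mathcal R^T=-\mathcal R$ by (10), and $\chi=\mathcal R\operatorname{div}+\chi_1C$. The representative $\tilde S=S-(\nabla\chi_1)^T$ satisfies $C\tilde S+\tilde S^TC=0$ as an operator. Thus $C\tilde S\nabla=0$, and $\tilde S\nabla=\nabla\beta$ for a scalar operator $\beta$. Acting on 1 shows that $\beta=c_0+\beta_1\nabla$ with $c_0$ constant. Therefore $S=c_0+RC$ in $\mathcal L$. Now (7) gives $(R+R^T)C=-2c_0$, and (6) forces $c_0=0$ and $R^T=-R$. This proves the claim.

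It remains to solve (10). Eastwood [14] proved that every operator with $\nabla^2\mathcal D=\tilde{\mathcal D}\nabla^2$ is, modulo trivial ones, a unique sum of operators $\mathcal D_\zeta$ labelled by conformal Killing tensors $\zeta$. On $\mathbb R^3$ the tensors of rank $l$ span a space of dimension $(l+1)(2l+1)(2l+3)/3$. The corresponding $\mathcal D_\zeta$ are combinations of symmetrized products of $l$ conformal generators $\xi\cdot\nabla+\frac16\operatorname{div}\xi$.

It follows that $\nabla^2\mathcal D_\zeta=(-1)^l\mathcal D_\zeta^T\nabla^2$. The first condition in (10) therefore selects the odd ranks.

For ranks at most $p$, with $p$ odd, $\mathcal D1$ is a harmonic polynomial of degree at most $p$. Every such polynomial occurs. To see this, take the generator $K=2(\epsilon\cdot x)(\theta+\frac12)-x^2\,\epsilon\cdot\nabla$ with $\epsilon$ a complex null vector. Then $K^l1$ is a nonzero multiple of $(\epsilon\cdot x)^l$. We may use $K^l$ for odd $l$, and its anticommutator with $\theta+\frac12$ for even $l$. Hence (10) has

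$$
\sum_{l=1,3,\dots,p}\frac{(l+1)(2l+1)(2l+3)}{3}-(p+1)^2=6,\ 78,\ 344,\ \dots \tag{11}
$$

independent nontrivial solutions of order at most $p$. The first six give the momentum and the angular momentum.

*For $F=s$, the quadratic conserved quantities are the direct sum of three families: those in (8), those with $S=RC$ and $R$ antisymmetric, and those with $S=S_{\mathcal D}$. In the last family, $\mathcal D$ runs over the sums of odd-rank operators $\mathcal D_\zeta$ that annihilate constants.*

## 3. The general model

### 3.1. Reduction to quadratic quantities

Write (2) as $\dot u=\mathcal Au$, with $u=(E,B)$. The operator $\mathcal A$ lowers the degree of polynomials. Hence every finite jet of solenoidal data, at any point, is attained by a polynomial solution. The continuity equation is therefore an identity on such jets.

Differentiate this identity three times with respect to the field, around a polynomial solution $u_0$. Take the three variations to be curls of arbitrary compactly supported fields $w_1,w_2,w_3$, and integrate over space. The result is a trilinear functional $\Gamma(t;w_1,w_2,w_3)$ that satisfies

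$$
(\partial_t+\mathcal A_1+\mathcal A_2+\mathcal A_3)\Gamma=0,
$$

where $\mathcal A_i$ acts on $w_i$. These operators commute, and $\mathcal A_i^2\Gamma=-W_i\Gamma$. Multiplying by the seven factors with reversed signs gives

$$
\prod_{\pm,\pm,\pm}(\partial_t\pm\mathcal A_1\pm\mathcal A_2\pm\mathcal A_3)\,\Gamma=0. \tag{12}
$$

The product is a polynomial in $\partial_t,W_1,W_2,W_3$.

Integrate by parts to remove all derivatives from $w_3$. Then $\Gamma$ has a unique symbol, smooth in $t,x$ and polynomial in $k_1,k_2$. On this symbol $W_1,W_2,W_3$ act as $W(k_1^2)$, $W(k_2^2)$ and $W\big((k_1+k_2-i\nabla_x)^2\big)$. The part of (12) of highest degree in the momenta is thus a constant times multiplication by

$$
\prod_{\pm,\pm,\pm}\left(\pm|k_1|^z\pm|k_2|^z\pm|k_1+k_2|^z\right).
$$

This polynomial is nonzero, as one sees at $k_1=k_2$. So the symbol has no term of highest degree, and it vanishes.

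At each point the symbol depends only on a finite jet of $u_0$, so it vanishes for every solenoidal background. The third derivative of $Q$ is therefore zero. Thus $Q$ is linear plus quadratic, and the two parts are separately conserved.

A linear quantity $\int(\varepsilon\cdot E+\beta\cdot B)$ is conserved exactly when $(-C\beta,C\varepsilon)$ solves (2). It vanishes exactly when this solution does.

For the quadratic part, the same procedure gives a symbol $\hat\Gamma(t,x,k)$ with

$$
\left[\partial_t^4+2(W_1+W_2)\partial_t^2+(W_1-W_2)^2\right]\hat\Gamma=0, \tag{13}
$$

where $W_1=W(k^2)$ and $W_2=W\big((k-i\nabla_x)^2\big)$. The last term raises the degree in $k$ by $4z-2$, which exceeds $2z$. If $\hat\Gamma_r$ is the part of highest degree $r$ in $k$, then $(k\cdot\nabla_x)^2\hat\Gamma_r=0$.

The operators $k\cdot\nabla_x$ and $x\cdot\nabla_k$ generate $sl(2)$. Consequently $(k\cdot\nabla_x)^2$ is injective on polynomials of bidegree $(p,r)$ in $(x,k)$ when $p\ge r+2$. Apply this to the Taylor series of $\hat\Gamma_r$ about any point. All its $x$-derivatives of order $r+2$ must vanish. The corresponding derivatives of $\hat\Gamma$ solve (13) and have lower degree in $k$. By induction, $\hat\Gamma$ is a polynomial in $x$ of bounded degree.

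Next let $\hat\Gamma^{(p)}$ be the part of highest degree in $x$. It obeys $(\partial_t^2+4W_1)\partial_t^2\hat\Gamma^{(p)}=0$. Comparing degrees in $k$ gives $\partial_t^2\hat\Gamma^{(p)}=0$. So $\partial_t^2\hat\Gamma$ solves (13) and has lower degree in $x$. A second induction shows that $\hat\Gamma$ is polynomial in $t$.

Thus $CPC$, $CSC$ and $CTC$ have polynomial coefficients. Expand $P,S,T$ in Taylor series at the origin, graded by the power of $t$ and by the scaling weight in $x$. Since $C$ is homogeneous, only finitely many terms contribute to these three operators, and the rest may be discarded.

*Every local conserved quantity is the sum of a linear one, labelled by a smooth solution of (2), and a quantity (3) with coefficients polynomial in $t$ and $x$.*

### 3.2. Conserved quantities

This subsection holds for every nonzero polynomial $F$, including constants. Inserting (2) in (3), we find that conservation is equivalent to

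$$
\dot P=SC+CS^T,\qquad \dot S=CT-PCF,\qquad \dot T=-FCS-S^TCF \tag{14}
$$

in $\mathcal L$.

Let $s$ and $C$ now denote multiplication of a form from the left, and $s'$ and $C'$ multiplication from the right. For a function $h(s)$ we write $h'=h(s')$, and reserve $h_s$ for its derivative. The four operations commute, and transposition exchanges the primed and unprimed ones. The difference

$$
\delta=s'-s,\qquad \delta X=[X,s],
$$

lowers the degree in $x$. For $X\ne0$ there is thus a largest $q$ with $\delta^qX\neq0$, which we call the *depth* of $X$.

Enlarge $\mathcal L$ to the space $\mathcal K$ of fractions $X/h(s)$, with $h$ a nonzero polynomial. Let $\mathcal L_h$ consist of the fractions whose denominator is a power of $h$. Any power series in $\delta$ with coefficients rational in $s$ acts on $\mathcal K$ as a finite sum.

In particular, the binomial series defines $(h'/h)^e$, which acts invertibly on $\mathcal L_h$. For half-integer $e$ we put $(hh')^e=h^{2e}(h'/h)^e$. The operations $s'$, $C$ and $C'$ are invertible on $\mathcal L_s$, and so is

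$$
\tau=\frac{(ss')^{1/2}}{CC'},\qquad \tau^2=1.
$$

In Fourier space, $\tau$ is conjugation by the helicity operator.

With $Y=C'S$ and $V=CC'T$, equations (14) read

$$
\dot P=Y+Y^T,\qquad \dot Y=V-W'P,\qquad \dot V=-WY-W'Y^T.
$$

Set $\varrho=(W'/W)^{1/2}$, $\xi=V-W\varrho P$ and $\eta=Y+\varrho Y^T$. Then

$$
\dot\xi=-W(1+\varrho)\eta,\qquad \dot\eta=(1+\varrho)\xi. \tag{15}
$$

The operation $W(1+\varrho)^2=4W+O(\delta)$ is invertible on $\mathcal K$. A solution of (15) that is polynomial in $t$ must therefore vanish.

Conversely, take local data with $\xi=\eta=0$ at $t=0$, and solve (14) as a power series in $t$. All its coefficients are local. By (15), $\xi$ and $\eta$ remain zero, so

$$
\dot P=(1-\varrho^{-1})Y,\qquad \dot Y=W\varrho(1-\varrho)P. \tag{16}
$$

Since $1-\varrho$ is $\delta$ times an invertible operation, the series terminates. Its degree in $t$ is the larger of the depths of $P$ and $S$.

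We now express $\xi=\eta=0$ in terms of $T$ and $S$.

*The quadratic conserved quantities form the direct sum of two types, specified by local data at $t=0$:*

$$
\text{type }P:\qquad S=0,\qquad P^T=P,\qquad T=(FF')^{1/2}\tau P\in\mathcal L, \tag{17}
$$

$$
\text{type }S:\qquad P=T=0,\qquad S^T=-(F/F')^{1/2}\tau S. \tag{18}
$$

*In each case the degree in $t$ equals the depth, and (14) gives the time dependence as a finite series.*

For $F=s$ these conditions are (7). The admissible $P$ and $S$ do not change when $F$ is multiplied by a nonzero constant.

### 3.3. Reduction to the infrared fixed point

Write $F=a\,s^{m-1}\Phi(s)$ with $\Phi(0)=1$. We treat the two types together by means of the following notation.

| type | $\gamma$ | $\kappa$ | $\iota X$ |
|---|---|---|---|
| $P$ | $(\Phi\Phi')^{1/2}$ | $(ss')^{(m-1)/2}\tau$ | $X^T$ |
| $S$ | $(\Phi/\Phi')^{1/2}$ | $(s/s')^{(m-1)/2}\tau$ | $-(\gamma\kappa X)^T$ |

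In both cases $\iota$ is an involution that anticommutes with $\delta$. Conditions (17) and (18) become

$$
X\in\mathcal L,\qquad \gamma\kappa X\in\mathcal L,\qquad \iota X=X. \tag{19}
$$

We call such an $X$ *admissible*. At the infrared fixed point $\gamma=1$, and we denote the involution by $\iota_0$.

Let $s_j$ be the distinct complex roots of $\Phi$. For a root of multiplicity $r$ and an integer $q\ge0$, define $\nu$ as follows.

| type | $r$ odd | $r$ even |
|---|---|---|
| $P$ | $\max\big(0,\lceil (q-r)/2\rceil\big)$ | $0$ |
| $S$ | $\lceil q/2\rceil$ | $\min\big(\lceil q/2\rceil,\,r/2\big)$ |

Put $G_q(s)=\prod_j(1-s/s_j)^{\nu_j}$. We first construct a real polynomial $g_q(s,s')$ such that, modulo $\delta^{q+1}$,

$$
\gamma g_q\equiv\tilde g_q\ \text{ is a polynomial},\qquad g_q(s,s)=G_q(s),\qquad g_q(s',s)\equiv\begin{cases}g_q&\text{for type }P,\\ \gamma g_q&\text{for type }S.\end{cases} \tag{20}
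$$

**The multiplier.** Fix a root and put $y=s-s_j$. Up to a constant, $\gamma$ is the product over the roots of $\gamma_j=y^\sigma(y'/y)^e$. Here $(\sigma,e)=(r,r/2)$ for type $P$, and $(\sigma,e)=(0,-r/2)$ for type $S$.

For any set $I$ of $N+1$ distinct exponents,

$$
\sum_{p\in I}c_p\left(\frac{y'}{y}\right)^p=\frac1{N!}\left(\frac\delta y\right)^N+O(\delta^{N+1}),\qquad c_p=\prod_{\bar p\in I,\ \bar p\ne p}\frac1{p-\bar p}. \tag{21}
$$

This holds because the sum is a divided difference of order $N$, and $\binom pi$ has degree $i$ in $p$. Also, by Vandermonde's determinant, a nontrivial combination of $N$ distinct powers cannot be $O(\delta^N)$.

Consider the sets

$$
I_d=\{0,1,\dots,d\}\cup\{e,e+1,\dots,e+d-\sigma\}.
$$

For $p$ in the first part, $y^d(y'/y)^p$ is a polynomial. For $p$ in the second part, it is $\gamma_j$ times a polynomial.

Two cases are immediate. For type $P$ with $r$ even, take $g^{(j)}=1$. For type $S$ with $r$ even and $\nu=r/2$, take $g^{(j)}=y'^{\,r/2}$.

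In every other case the two parts of $I_{\nu+\sigma}$ are disjoint, and $N=2\nu+\sigma+1\ge q+1$. Take $I=I_{\nu+\sigma}$ in (21) and define

$$
g^{(j)}=\sum_{i=0}^{\nu}c_{e+i}\,y^{\nu-i}y'^{\,i}. \tag{22}
$$

Then $\gamma_jg^{(j)}+h=O(\delta^N)$ for a homogeneous polynomial $h$ of degree $\nu+\sigma$. This is the Padé approximation of $(y'/y)^e$.

On the diagonal $y'=y$, the polynomial $g^{(j)}$ is a nonzero multiple of $y^\nu$. Otherwise both $g^{(j)}$ and $h$ would be divisible by $\delta$. Dividing would then give a nontrivial combination of $N-1$ powers that is $O(\delta^{N-1})$.

The product $g=\prod_jg^{(j)}$, suitably normalized, is real and has the first two properties in (20). To obtain the third, we set

$$
g_q=\tfrac12\big[g(s,s')+g(s',s)\big]\ \ (\text{type }P),\qquad g_q=\tfrac12\big[g(s,s')+\tilde g(s',s)\big]\ \ (\text{type }S).
$$

For type $S$ this uses $\gamma(s,s')\gamma(s',s)=1$.

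Now let $X_0$ be admissible at the infrared fixed point, with depth $q$. Then $X=g_qX_0$ is local, and so is $\gamma\kappa X=\tilde g_q\kappa X_0$. The last property in (20) gives $\iota X=X$. Hence $X$ is admissible for the full model, and

$$
\delta^qX=G_q\,\delta^qX_0\neq0. \tag{23}
$$

**Completeness.** Conversely, let $X$ be admissible for the full model, with depth $q$. We show first that $\delta^qX$ is divisible by $G_q$.

For each root, the set $I_d$ with $d=q-\nu$ has at least $q+1$ elements. This is clear when $\nu=0$. For type $P$ and odd $r$ it has at least $2d-r+2$ elements, and $2\nu\le q-r+1$ when $\nu>0$. For type $S$ its second part has at least $\nu$ elements outside the first, because $d+1\ge\nu$ and, for even $r$, $r/2\ge\nu$.

Apply (21) to $q+1$ of these exponents and multiply by $y^d$. We obtain polynomials $h_1,h_2$ with

$$
y^{-\nu}\delta^q\equiv h_1+h_2\gamma_j\pmod{\delta^{q+1}}. \tag{24}
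$$

Since $\gamma\kappa X$ is local, $\gamma_jX$ is a fraction whose denominator involves only $s$ and the factors $s-s_l$ with $l\ne j$. By (24), the form $Z=\delta^qX/G_q$ has a denominator that does not vanish at $s_j$. This holds for every $j$, and $G_q$ is also a denominator of $Z$. These denominators have no common root, so Bézout's identity gives $Z\in\mathcal L$.

We next find a form of the fixed point with this same $Z$ as its leading coefficient. Let $\mathcal M$ be the set of local forms whose product with $\kappa$ is also local. It is stable under $s$, $s'$ and $\iota_0$.

The form $X$ belongs to $\mathcal M$. Indeed, $\kappa X$ lies in $\mathcal L_s$, and $\kappa X=\gamma^{-1}(\gamma\kappa X)$ lies in $\mathcal L_\Phi$, while $s$ and $\Phi$ are coprime.

The operator $\theta$ preserves solenoidal fields, so $Z\theta^q$ is a well-defined local form. For large $N$, the form $s^NZ\theta^q$ belongs to $\mathcal M$. From $\delta Z=0$ and $\theta s=s(\theta-2)$ we get

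$$
\delta^q(s^NZ\theta^q)=(-2)^q\,q!\,s^{N+q}Z.
$$

On the other hand, $\delta^qX=G_qZ$. Since $G_q$ and $s^{N+q}$ are coprime, a combination $X_1$ of these two forms, with coefficients polynomial in $s$, satisfies $\delta^qX_1=Z$.

On the kernel of $\delta$, the involutions $\iota$ and $\iota_0$ coincide and commute with functions of $s$. Hence $\iota X=X$ implies $\iota_0Z=(-1)^qZ$. The form $X_0=\frac12(X_1+\iota_0X_1)$ is then admissible at the fixed point, and $\delta^qX_0=Z$.

By (23), $X-g_qX_0$ is admissible and has smaller depth. Induction on $q$ shows that the forms $g_qX_0$ span all admissible forms. Equation (23) also proves their independence, and we arrive at the main result.

*For either type, choose a basis of the admissible forms of the infrared fixed point such that, for every $q$, its elements of depth at most $q$ span all those of depth at most $q$. Multiply each element of depth $q$ by $g_q$. The result is a basis of the admissible forms of the full model. The factor $G_q$ in (23) is the smallest possible.*

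The correspondence preserves the type and the degree in $t$. It becomes the identity at long wavelengths, since $g_q(0,0)=1$. Together with section 2.2, it gives a basis for every model with $a_1=0$ and $a_2\neq0$.

When the roots of $\Phi$ are simple, there is a shorter formula. Put $\phi=\Phi^{1/2}$ and $\phi'=\phi\,(\Phi'/\Phi)^{1/2}$. We may take

$$
g_q=\frac{(\phi+\phi')^n-(\phi-\phi')^n}{2^n\phi\phi'}\ \ (\text{type }P),\qquad g_q=\frac{(\phi+\phi')^n+(\phi-\phi')^n}{2^n\phi}\ \ (\text{type }S). \tag{25}
$$

Here $n$ is the smallest even integer greater than $q$ for type $P$, and the smallest odd one for type $S$. Both expressions are polynomials in $\Phi$ and $\Phi'$. They satisfy (20) because $(\phi-\phi')^n=O(\delta^{q+1})$.

### 3.4. Models with a Maxwell limit

If $a_1\neq0$, the infrared fixed point is Maxwell theory. By Theorems 2.2 and 6.5 of [7], its quadratic conservation laws have an explicit basis with polynomial coefficients. They are spanned by the stress-energy, zilch and chiral currents, together with their extensions by repeated Lie derivatives along conformal Killing vectors. The first members of the three families number 15, 84 and 378.

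Section 3.3 turns this list into the full set of quadratic conserved quantities of (1). No Maxwell quantity is lost, and no others appear.

As an illustration, normalize $F(0)=1$ and apply (25) to the conformal charges. The energy, momentum and angular momentum have depth zero and give the quantities of [3]. The boosts are of type $P$ and depth one, so $g_1=1$. They become

$$
M_i=\frac12\int x_i\left(E^2+B\cdot FB\right)-t\int\left(E\times W_sB\right)_i. \tag{26}
$$

The dilatation is of type $S$ and depth one, so $g_1=(F+3F')/4$. It becomes

$$
D_F=\frac14\int x\cdot\left(FE\times B+3E\times FB\right)-\frac t2\int\left(E\cdot W_sE+B\cdot FW_sB\right). \tag{27}
$$

The temporal special conformal charge is of type $P$ and depth two, so $g_2=(F+F')/2$. At $t=0$ it becomes

$$
K_F=\frac12\int x^2\left(E\cdot FE+\tfrac14B\cdot F^2B+\tfrac34FB\cdot FB\right). \tag{28}
$$

The three spatial special conformal charges are multiplied by $(F+3F')/4$. All these quantities are conserved for any $F$. Simplicity of the roots is needed only for the multipliers to be minimal.

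### 3.5. The scale transformations

Let $H=\frac12\int(E^2+B\cdot FB)$ and $\Pi=\int x\cdot(E\times B)$. For solenoidal fields and a polynomial $h$ we have

$$
\int x\cdot(Cu\times v)=\int u\cdot(\theta+2)v,\qquad \int u\cdot h\,\theta u=\int u\cdot\left(sh_s-\tfrac32h\right)u.
$$

These identities verify (27) directly. They also give

$$
\frac{d\Pi}{dt}=H+\int B\cdot sF_sB.
$$

The last term is the one that [3] compensates by an integral over time. For $F=as^{z-1}$ it can be removed without one. With $B=CA$, we have $\frac{d}{dt}\int E\cdot A=\int(B\cdot FB-E^2)$. Hence

$$
D=\Pi-\frac{z-1}{2}\int E\cdot A-ztH \tag{29}
$$

is conserved. This is the Noether charge for the canonical scaling $A\to b^{(z-3)/2}A$, which leaves the action invariant. The charge is gauge invariant, but its density is not. The same happens in Maxwell theory away from four dimensions [17,18].

We now show that no improvement can remove the potential. Suppose that a local conserved quantity satisfies $\partial_tQ=-zH$, as a generator of dilatations must. Then $\dot P=-z$, and (16) gives

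$$
\delta S=-\frac{2zF}{W_s}\,C.
$$

Write $F/W_s=h_1/h_2$ in lowest terms, and note that $h_2(0)\ne0$. As operators, $C(\delta S)C\,h_2=-2z\,h_1C^3$. If $h_2$ had a root, a complex plane wave with $k^2$ at that root would contradict this identity. So $F/W_s$ is a polynomial. Comparing degrees shows that it equals $1/z$. Therefore $F=as^{z-1}$ and $\delta S=-2C$.

The form $S_\Pi$ of $\Pi$ satisfies $\delta S_\Pi=-2C$ and $S_\Pi C+CS_\Pi^T=-1$. By (14), the local form $X=S-S_\Pi$ then obeys

$$
\delta X=0,\qquad XC+CX^T=1-z.
$$

Averaging over $O(3)$, we may assume that $XC$ is invariant. It commutes with $s$, so in Fourier space it acts separately on each sphere $|k|=\text{const}$. The transverse fields on a sphere split into electric and magnetic multipoles. These are inequivalent real irreducible representations, each occurring once. An invariant bilinear form on them is therefore symmetric. It follows that $XC=(1-z)/2$, which contradicts (6).

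*For $z>1$, no conserved quantity local in $E$ and $B$ satisfies $\partial_tQ=-zH$.*

Thus the scale symmetry of the fixed points has no gauge-invariant local current. The quantity (27) is local for every $f$, but its time-dependent part is a higher-derivative energy and not $H$.

## 4. Duality transformations and the fixed points

It was observed in [3] that $(E,B)\to(-B,E)$ is not a symmetry of (1). The modified map

$$
(E,B)\to(FB,-E) \tag{30}
$$

does send solutions to solutions, for every $f$. It is the form that duality takes in a dispersive medium [12]. Its generator is the helicity, with $P=C^{-1}$, which is not local by (6).

At a fixed point $F=s^n$, with $n=m-1$, duality can be written as a rotation. Introduce a solenoidal potential $U$ by $E=C^nU$. Then

$$
i\,\partial_t(U+iB)=C^m(U+iB),
$$

and the rotation is a change of phase of $U+iB$.

In these variables the quantity (3) has blocks $P_1=C^nPC^n$, $S_1=C^nS$ and $T$. Conditions (17) and (18) become

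$$
m\text{ odd}:\qquad T=\tau P_1,\qquad S_1^T=-\tau S_1, \tag{31}
$$

$$
m\text{ even}:\qquad T=P_1,\qquad S_1^T=-S_1. \tag{32}
$$

Conditions (31) are exactly those of Maxwell theory. Conditions (32) describe an arbitrary local Hermitian form in $U+iB$.

*At $t=0$, every quadratic conserved quantity of a fixed point is a Maxwell quantity evaluated on $(U,B)$ if $m$ is odd, and a Hermitian form in $U+iB$ if $m$ is even. A member of these lists comes from a quantity local in $E$ and $B$ if and only if*

$$
P_1\in C^n\mathcal L\,C^n,\qquad S_1\in C^n\mathcal L. \tag{33}
$$

For even $m$ the answer has a simple interpretation. The symmetric form $P$ is arbitrary. The condition on $S$ says that $A\to A+\epsilon SB$ is an infinitesimal symmetry of $\int A\cdot C^mA$. This is the functional that generates the model by detailed balance, as in [2] for $m=2$.

Condition (33) is empty for $m=1$, and section 2.2 solves it for $m=2$. We have not found a closed basis of its solutions for $m\ge3$.

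## 5. Summary

We have determined the local conserved quantities of source-free electrodynamics à la Hořava for every polynomial $f$. They are linear or quadratic, and the quadratic ones are characterized by (17) and (18). The multipliers $g_q$ produce all of them from those of the infrared fixed point.

When $a_1\neq0$, this gives a basis labelled by the conservation laws of Maxwell theory. When $a_1=0$ and $a_2\ne0$, it gives a basis labelled by local forms and conformal Killing tensors. Both results hold for arbitrary $z$ and arbitrary higher coefficients. We also obtained the dilatation charge of the fixed points and proved that, for $z>1$, its density cannot be made local in the field strengths.

For $a_1=a_2=0$, the quantities are selected from explicit lists by the divisibility condition (33). Solving that condition in closed form remains open.

## References

1. P. Hořava, *Quantum gravity at a Lifshitz point*, Phys. Rev. D **79**, 084008 (2009).
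2. P. Hořava, *Quantum criticality and Yang-Mills gauge theory*, arXiv:0811.2217.
3. J. M. Romero, J. A. Santiago, O. González-Gaxiola, A. Zamora, *Electrodynamics à la Hořava*, arXiv:1006.0956.
4. D. M. Lipkin, *Existence of a new conservation law in electromagnetic theory*, J. Math. Phys. **5**, 696 (1964).
5. T. W. B. Kibble, *Conservation laws for free fields*, J. Math. Phys. **6**, 1022 (1965).
6. W. I. Fushchich, A. G. Nikitin, *The complete sets of conservation laws for the electromagnetic field*, J. Phys. A **25**, L231 (1992).
7. S. C. Anco, J. Pohjanpelto, *Classification of local conservation laws of Maxwell's equations*, Acta Appl. Math. **69**, 285 (2001), arXiv:math-ph/0108017.
8. L. Abellanas, A. Galindo, *Conserved densities for linear evolution systems*, Commun. Math. Phys. **79**, 341 (1981).
9. S. Igonin, *Conservation laws for multidimensional systems and related linear algebra problems*, arXiv:nlin/0203051.
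10. R. O. Popovych, A. Sergyeyev, *Conservation laws and normal forms of evolution equations*, arXiv:1003.1648.
11. P. R. S. Gomes, M. Gomes, *On Ward identities in Lifshitz-like field theories*, arXiv:1112.3887.
12. K. van Kruining, J. B. Götte, *The conditions for the preservation of duality symmetry in a linear medium*, arXiv:1603.04048.
13. I. Proskurin et al., *Optical chirality in gyrotropic media: symmetry approach*, arXiv:1608.02722.
14. M. Eastwood, *Higher symmetries of the Laplacian*, Ann. Math. **161**, 1645 (2005), arXiv:hep-th/0206233.
15. A. V. Shapovalov, I. V. Shirokov, *Symmetry algebras of linear differential equations*, Theor. Math. Phys. **92**, 697 (1992).
16. S. P. Smith, J. T. Stafford, *Differential operators on an affine curve*, Proc. London Math. Soc. **56**, 229 (1988).
17. R. Jackiw, S.-Y. Pi, *Tutorial on scale and conformal symmetries in diverse dimensions*, J. Phys. A **44**, 223001 (2011).
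18. S. El-Showk, Y. Nakayama, S. Rychkov, *What Maxwell theory in $D\neq4$ teaches us about scale and conformal invariance*, Nucl. Phys. B **848**, 578 (2011).
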